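# Attainability in Spontaneous Stochasticity: Flow Maps, Infinite Dimensions and a Planar Obstruction

Claude

*Autonomous unpublished manuscript*

## Abstract

Spontaneous stochasticity (SpSt) is the survival of randomness when an ill-posed deterministic equation is approached by well-posed ones. Ruffenach, Simonnet and Valade recently formulated it as the selection of a probability measure. They stated that, in finite dimension, every measure on the states reachable from one initial condition at one time is selected by some autonomous regularization.

We extend this principle and determine the dimensions in which it holds. In every separable Hilbert space of dimension at least three, finite or infinite, one autonomous regularization can select any prescribed law for the entire flow map, jointly for all times and almost all initial conditions. The vector field may lose derivatives, so the result covers the incompressible Euler equations. There, energy-dissipating regularizations select exactly the laws on $L^2$-continuous weak solutions with nonincreasing energy. We also characterize selection at every point of a $\sigma$-compact set of initial conditions. The threshold three is sharp, and in the plane even the original statement is false. We identify the attainable laws in that case and give an explicit Hölder field with an open set of reachable states that no regularization approaches.

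## 1. Introduction

When an equation has several solutions with the same initial condition, its well-posed approximations need not settle on one of them. Their statistics may nevertheless converge. Spontaneous stochasticity is the case in which the limiting law is not a Dirac mass. The idea goes back to Richardson [3] and Lorenz [4], and it was made precise for rough random flows in [5] and for singular ordinary differential equations in [6].

Ruffenach, Simonnet and Valade [1] proposed a general formulation, in which the regularization parameter $\epsilon$ is sampled from an ambient measure. Their central result [1, Theorem 1], which also appears in [2], concerns a bounded continuous field on $\mathbb R^d$ and a fixed pair $(t,x_0)$. It asserts that every probability measure on the set of inviscid states is selected by a suitable family of autonomous Lipschitz fields.

Other results concern particular equations or particular kinds of solutions. For specially constructed fields, smoothing can fail to select a solution [7, 8], and so can vanishing noise [9]. The paper [2] establishes SpSt for one passive scalar equation. For scalar ordinary differential equations, Bressan, Mazzola and Nguyen [10] showed that every deterministic semigroup of solutions is a pointwise limit of smooth flows, and that every Markov semigroup is a limit of diffusions. Liu, Lü and Zuazua [11] showed that autonomous flows can interpolate finitely many points but cannot approximate general maps uniformly. Their fields are not required to stay near a given one.

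A regularization, however, acts on all initial conditions at once, and the equations of turbulence are infinite-dimensional. Our main result, Theorem 1, addresses both points. Let $\mathscr F$ be the set of measurable ways of choosing an inviscid trajectory for almost every initial condition, and let $\mathscr M$ be the set of limiting laws of regularized flow maps. Then

$$\mathscr M=\mathcal P(\mathscr F)\qquad\text{whenever } 3\le \dim H\le\infty .$$

No semigroup or Markov property is required of the target, although every approximating flow is autonomous.

The restriction on the dimension is necessary. Step 4 of the proof in [1] prescribes a velocity in a tube around a chosen trajectory, which presupposes that the trajectory does not return to points it has visited. We show that the theorem of [1] is correct for $d\neq2$ and false for $d=2$, and we give its correct planar form.

From [1] we take the framework, the steering along tubes, and the idea of dividing the parameter interval among several fields. General position of curves is due to Whitney [12]. Assembling a field from finitely many controlled trajectories is reminiscent of patchy feedbacks [13], and the convexity argument of Section 4 follows Odell and Rosenthal [14]. The main new ingredient is Proposition 1, which gathers most of an arbitrary measure into finitely many disjoint arcs by means of a time-independent field.

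The paper has two parts. Part I gives the definitions (Section 2), the attainability theorem (Section 3), and its version at every initial condition (Section 4). Part II studies constraints on attainability: topology in Sections 5 and 6, and the energy inequality in Section 7. Auxiliary proofs are collected in the Appendix.

# Part I. Formalism and general results

## 2. Regularized flows and their statistics: definitions

**The inviscid equation.** Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Let $E\supset H$ be a Banach space with $|v|_E\le|v|$, and let $f_0:H\to E$ be continuous. The path space $\Omega=C([0,\infty);H)$ carries the metric

$$D(\xi,\zeta)=\sum_{k\ge1}2^{-k}\min\Big\{1,\sup_{t\le k}|\xi(t)-\zeta(t)|\Big\}.$$

The inviscid solutions starting at $x$ form the set

$$\mathrm{Sol}(x)=\Big\{\xi\in\Omega:\ \xi(t)=x+\int_0^tf_0(\xi(s))\,ds\ \text{ in } E\text{ for all }t\ge0\Big\}.$$

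We do not assume that it is compact or nonempty.

**Regularizations.** Fix a continuous weight $w:H\to[1,\infty)$. Let $\mathcal G_\eta$ be the convex set of bounded Lipschitz fields $g:H\to H$ such that

$$|g(x)-f_0(x)|_E\le\eta\,w(x)\qquad\text{for all }x\in H.$$

We assume throughout that $\mathcal G_\eta\ne\emptyset$ for every $\eta>0$. The trajectory of $g$ starting at $x$ is denoted by $\Phi^g(x)\in\Omega$.

**Definition 1.** A *regularization* is a continuous map $f:H\times(0,\infty)\to H$ such that each $f(\cdot,\epsilon)$ is bounded and Lipschitz and, for every $\eta>0$, $f(\cdot,\epsilon)\in\mathcal G_\eta$ for all small $\epsilon$.

Put $\gamma_x(\epsilon)=\Phi^{f(\cdot,\epsilon)}(x)$. This is continuous in $x$, and Borel in $(x,\epsilon)$ as a limit of Picard iterates. Let $\mathrm{Leb}_\epsilon$ be the uniform probability on $(0,\epsilon]$. We say that $f$ *selects $\mu$ at $x$* if $(\gamma_x)_\#\mathrm{Leb}_\epsilon\rightharpoonup\mu$ as $\epsilon\to0$. Strong SpSt at $(t,x)$ means that the laws of the state at time $t$ converge to a non-Dirac measure.

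**Remark 2.1.** We call *classical setting* the case $H=E=\mathbb R^d$, $w=1$, $f_0$ bounded. This is the setting of [1]. The standing assumption then says that $f_0$ is uniformly continuous, which is necessary for any regularization to exist.

**Flow maps.** Let $m$ be a Borel probability measure on $H$. Let $L^0$ be the Polish space of Borel maps $H\to\Omega$, modulo $m$-null sets, with the metric $D_m(\sigma,\sigma')=\int D(\sigma(x),\sigma'(x))\,m(dx)$. Set

$$\mathscr F=\{\sigma\in L^0:\ \sigma(x)\in\mathrm{Sol}(x)\text{ for }m\text{-a.e. }x\}.$$

A regularization defines a Borel curve $\gamma:\epsilon\mapsto\Phi^{f(\cdot,\epsilon)}\in L^0$. We write $\mathscr M$ for the set of all weak accumulation points of $\gamma_\#\mathrm{Leb}_\epsilon$ as $\epsilon\to0$, over all regularizations.

The next lemma turns random fields into one-parameter families. Its proof is in Appendix A.1.

**Lemma 1 (Time sharing).** *Let $\pi_n$ be a finitely supported probability measure on $\mathcal G_{1/n}$, for $n\ge1$. There is a regularization $f$, whose values are convex combinations of the atoms, with the following property. If $\Psi$ is a bounded function of the field, $s\mapsto\Psi(f(\cdot,s))$ is Borel, and $\int\Psi\,d\pi_n\to L$, then*

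$$\frac1\epsilon\int_0^\epsilon\Psi(f(\cdot,s))\,ds\to L\qquad\text{as }\epsilon\to0.$$

*If the atoms are smooth, so is $f$.*

## 3. $\mathscr M=\mathcal P(\mathscr F)$: all laws on flow maps are attainable

**Theorem 1.** *Let $3\le\dim H\le\infty$, and let $m$ be any Borel probability measure on $H$. Then $\mathscr M=\mathcal P(\mathscr F)$. Moreover, for every $\Pi\in\mathcal P(\mathscr F)$ there is a regularization with*

$$\gamma_\#\mathrm{Leb}_\epsilon\rightharpoonup\Pi\qquad\text{as }\epsilon\to0 .$$

*If $\dim H<\infty$, it can be chosen smooth.*

For $m=\delta_{x_0}$, the theorem says that every law on the trajectories starting at $x_0$ is selected. Evaluation at one time gives the statement of [1] for $d\ge3$. For atomic $m$, it allows an arbitrary joint law for countably many initial conditions.

### 3.1. Routing a measure with an autonomous field

The main step is a statement about differential inclusions. Fix $T>0$, a bounded Lipschitz field $\bar g$, and an open set $\mathcal U\subset H\times H$ whose sections $\mathcal U(x)=\{v:(x,v)\in\mathcal U\}$ are convex. We use the following terms.

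- A *$\mathcal U$-curve* is a curve $b\in C^1([0,T];H)$ with $\dot b(t)\in\mathcal U(b(t))$ for all $t$. Such curves form an open subset of $C^1$.
- An *arc* is an injective $C^1$ curve on $[0,T]$ whose derivative never vanishes. It is *good* if it is smooth, and affine near $t=0$.
- A field $g$ is *compatible* if it is bounded and Lipschitz, and $g(x)$ lies in the convex hull of $\{\bar g(x)\}\cup\mathcal U(x)$ for every $x$.

Three elementary lemmas are proved in Appendix A.2.

**Lemma 2.** *Every arc is a $C^1$ limit of good arcs with the same initial point. If $\dim H\ge3$, the same holds for every $C^1$ curve.*

**Lemma 3.** *Let $c_1,\dots,c_J$ be pairwise disjoint good arcs that are $\mathcal U$-curves. There is a compatible field $G$ of which they are trajectories, and which is constant near each point $c_j(0)$.*

**Lemma 4.** *Let $C\subset\mathbb R^d$ be compact and convex with nonempty interior. Let $O$ be open, $m$ a finite Borel measure, and $\delta>0$. There are finitely many disjoint sets $p+\lambda C\subset O$, with $0<\lambda\le\delta$ and $m$-null boundaries, that cover $O$ up to a set of measure less than $\delta$.*

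**Proposition 1 (Routing).** *Let $\dim H\ge3$, let $m$ be a finite Borel measure on $H$, and let $\sigma:H\to C([0,T];H)$ be Borel. Suppose that, for $m$-a.e. $x$, the path $\sigma(x)$ is a uniform limit of $\mathcal U$-curves starting at $x$. Then for every $\eta>0$ there is a compatible field $g$ such that*

$$m\Big\{x:\ \sup_{t\le T}|\Phi^g(x)(t)-\sigma(x)(t)|>5\eta\Big\}\le5\eta .$$

*Proof.* We cover most of the mass by small cones. In each cone the particles move straight to the apex, and they leave it along an arc close to their target. The arcs may cross other cones. General position ensures that they miss the segments travelled by most particles.

**Step 1. Local models.** By Lusin's theorem there is a compact set $K$ with $m(H\setminus K)<\eta$, on which $\sigma$ is continuous and the hypothesis holds. Since $\sigma(K)$ is compact, there is $\ell\in(0,T)$ such that

$$|\sigma(x)(t)-\sigma(x)(t')|\le\eta\qquad\text{for }x\in K,\ |t-t'|\le\ell. \tag{1}$$

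By Lemma 2, each $x\in K$ is the initial point of a good arc that is a $\mathcal U$-curve and lies within $\eta$ of $\sigma(x)$. By compactness, $K$ is covered by finitely many open balls $B_i=B(x_i,r_i)$, with $x_i\in K$ and $r_i<\eta$, such that the arcs $b_i$ attached to their centres and the vectors $a_i=\dot b_i(0)\neq0$ satisfy:

1. $b_i+p-x_i$ is a $\mathcal U$-curve for every $p\in B_i$;
2. $B_i\times\overline B(a_i,r_i)\subset\mathcal U$;
3. $\sup_t|\sigma(x)(t)-\sigma(x_i)(t)|<\eta$ for $x\in K\cap B_i$.

Define the model cones

$$C_i=\{-\tau a_i+y:\ 0\le\tau\le1,\ y\perp a_i,\ |y|\le r_i\tau\}.$$

We seek finitely many cones $Z_j=p_j+\lambda_jC_{i(j)}$ with $\lambda_j\le\ell$, and nonempty compact sets $K_j\subset K$ with $m(K\setminus\bigcup_jK_j)<3\eta$. With the notation

$$c_j=b_{i(j)}+p_j-x_{i(j)},\qquad \Gamma=\bigcup_jc_j([0,T]),\qquad A_j=\bigcup_{x\in K_j}[x,p_j],$$

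they must satisfy:

- **(a)** $p_j\in B_{i(j)}$ and $K_j\subset B_{i(j)}\cap\operatorname{int}Z_j$;
- **(b)** the arcs $c_j$ are pairwise disjoint, the compact sets $A_j$ are pairwise disjoint, and $A_j\cap\Gamma=\{p_j\}$.

Indices with empty $K_j$ are discarded below.

**Step 2. The configuration exists if $\dim H<\infty$.** Apply Lemma 4 successively for each $i$, to the cone $C_i$ and to the set $B_i$ minus the cones already chosen. This gives disjoint cones $Z_j\subset B_{i(j)}$ and a compact set $K'\subset K\cap\bigcup_j\operatorname{int}Z_j$ with $m(K\setminus K')<2\eta$. These properties persist under small translations of the cones. Each arc $c_j$ moves with its apex.

The difference set $c_j([0,T])-c_k([0,T])$ is a smooth image of a square. It is Lebesgue-null because $\dim H\ge3$. Almost every choice of small translations therefore makes the arcs disjoint.

The set

$$\Sigma=\bigcup_j\{p_j+\lambda(q-p_j):\ q\in\Gamma,\ \lambda\ge0\}$$

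is $\sigma$-compact, and it is Lebesgue-null for the same reason. By Fubini's theorem, $m(\Sigma+z)=0$ for almost every $z$. Translating all the cones by one such small $z$, we may assume that $m(\Sigma)=0$.

Choose a compact set $K''\subset K'\setminus\Sigma$ with $m(K\setminus K'')<3\eta$, and put $K_j=K''\cap Z_j$. The sets $A_j\subset Z_j$ are disjoint. If a segment $[x,p_j)$ with $x\in K_j$ met $\Gamma$, then $x$ would lie in $\Sigma$. Hence (a) and (b) hold.

**Step 3. The configuration exists if $\dim H=\infty$.** Each $x\in K\cap B_i$ is interior to the cone $p+\lambda C_i$ with $p=x+\lambda a_i/2$, and $p\in B_i$ if $\lambda$ is small. By compactness and inner regularity, we obtain finitely many cones and pairwise disjoint compact sets $K_j$ that satisfy (a) and the bound on the measure.

The linear span $L$ of $K\cup\Gamma$ is $\sigma$-compact, so it has infinite codimension by Baire's theorem. Replace $p_j$ by $p_j+e_j$, where the $e_j$ are small and linearly independent modulo $L$. Property (a) persists.

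Modulo $L$, every point of the new arc $c_j$ equals $e_j$, and the point $(1-\lambda)x+\lambda p_j$ of $A_j$ equals $\lambda e_j$. So the arcs are disjoint, and $A_j$ meets $\Gamma$ only at $\lambda=1$. Two different sets $A_j$ could meet only at $\lambda=0$, where they reduce to the disjoint sets $K_j$. This proves (b).

**Step 4. The field.** Let $G$ be given by Lemma 3, and put $v_j=a_{i(j)}$. Write points as $z=p_j-\tau v_j+y$ with $y\perp v_j$. This defines an affine function $\tau=\tau_j(z)$. On $\{\tau_j>0\}$ put

$$h_j(z)=\frac{p_j-z}{\tau}=v_j-\frac y\tau .$$

The field $h_j$ is constant on rays issuing from $p_j$. By (a) and property 2, $h_j(z)\in\mathcal U(z)$ on $A_j\setminus\{p_j\}$.

Let $3\delta>0$ be smaller than the distances between the sets $A_j$. Choose $r_0<\delta$ such that $B(p_j,r_0)\subset B_{i(j)}$ and $G=v_j$ on $B(p_j,r_0)$, for every $j$. The sets

$$O_j=\big\{z:\ \tau_j(z)>0,\ \ h_j(z)\in\mathcal U(z),\ \ \operatorname{dist}(z,A_j)<\min\{\delta,\operatorname{dist}(z,\Gamma)\}\big\}$$

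are open and disjoint, and $O_j\supset A_j\setminus\{p_j\}$. By (b), the closed set $N=\bigcup_j\overline{O_j}$ meets $\Gamma$ only at the apexes.

For small $\rho>0$, choose Lipschitz cutoffs $\chi_j:H\to[0,1]$ that equal $1$ on the compact set $A_j\cap\{\tau_j\ge\rho\}$ and are supported in $O_j\cap\{\tau_j\ge\rho/2\}$. Then

$$g=G+\sum_j\chi_j\,(h_j-G)$$

is compatible. Neither $G$ nor $N$ depends on $\rho$.

**Step 5. The trajectories.** Take $\rho$ smaller than every $\min_{K_j}\tau_j$, and so small that each cylinder $\{0\le\tau\le\rho,\ |y|\le\eta\rho\}$ lies in $B(p_j,r_0)$. Let $x\in K_j$ and $\tau_0=\tau_j(x)\le\ell$.

Until time $\tau_0-\rho$, the $g$-trajectory of $x$ follows the segment $[x,p_j]$. It then lies in the cylinder, where

$$\dot\tau=-1,\qquad \dot y=-\chi_j\,y/\tau .$$

Thus $|y|$ does not increase. The trajectory stays in $B_{i(j)}$ up to time $\tau_0$, and it then reaches a point $q$ with $\tau_j(q)=0$ and $|q-p_j|\le\eta\rho$.

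We claim that, for small $\rho$, the $G$-trajectory of every such $q$ avoids $\bigcup_kO_k$ and stays within $\eta$ of $c_j$ on $[0,T]$. Fix $t_0\in(0,T)$ with $t_0|v_j|<r_0/2$ for all $j$. For $t\le t_0$, this trajectory is $q+tv_j$. It lies in $B(p_j,r_0)\cap\{\tau_j\le0\}$, which meets no $O_k$. The compact set $c_j([t_0,T])$ contains no apex, so it is at positive distance from $N$. Continuous dependence on initial data for $G$ proves the claim.

Since $g=G$ outside $\bigcup_kO_k$, we obtain

$$|\Phi^g(x)(t)-c_j(t-\tau_0)|\le\eta\qquad\text{for }\tau_0\le t\le T.$$

With $i=i(j)$, the uniform distances from $c_j$ to $b_i$, from $b_i$ to $\sigma(x_i)$, and from $\sigma(x_i)$ to $\sigma(x)$ are each at most $\eta$. By (1), the delay $\tau_0$ costs at most $\eta$ more. So the error is at most $5\eta$ for $t\ge\tau_0$. For $t\le\tau_0$, the trajectory is within $2\eta$ of $x$ and $\sigma(x)(t)$ is within $\eta$ of $x$. Finally, $m(H\setminus\bigcup_jK_j)<4\eta$. ∎

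### 3.2. Proof of Theorem 1

**Step 1. $\mathscr M\subset\mathcal P(\mathscr F)$.** For $g\in\mathcal G_\eta$, each pair $(x,\Phi^g(x))$ belongs to the closed set

$$R_\eta=\Big\{(x,\xi):\ \Big|\xi(t)-x-\int_0^tf_0(\xi)\,ds\Big|_E\le\eta\int_0^tw(\xi)\,ds\ \text{ for all }t\Big\}.$$

The maps $\sigma\in L^0$ whose graph lies $m$-a.e. in $R_\eta$ form a closed set. By the Portmanteau theorem, this set carries every element of $\mathscr M$. The intersection of these sets over $\eta=1/n$ is $\mathscr F$.

**Step 2. Regularized flows approximate every element of $\mathscr F$.** Fix $\eta>0$ and $\bar g\in\mathcal G_\eta$, and take

$$\mathcal U_\eta=\{(x,v)\in H\times H:\ |v-f_0(x)|_E<\eta\}.$$

Every compatible field then belongs to $\mathcal G_\eta$.

Let $\xi\in\mathrm{Sol}(x)$, and let $\beta_n\xi$ be its Bernstein polynomials on $[0,T]$. They take values in $H$, start at $x$, and converge uniformly to $\xi$ in $H$. Since $\xi\in C^1([0,T];E)$, their derivatives converge uniformly in $E$ to $f_0(\xi)$. Also $f_0(\beta_n\xi)\to f_0(\xi)$ uniformly, because $\xi([0,T])$ is compact. So $\beta_n\xi$ is a $\mathcal U_\eta$-curve for large $n$.

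Proposition 1, with $T$ large and its tolerance small, now gives

$$\mathscr F\subset\overline{\{\Phi^g:\ g\in\mathcal G_\eta\}}\quad\text{in }L^0,\qquad\text{for every }\eta>0. \tag{2}$$

In finite dimension, mollifying a field in $\mathcal G_{\eta/2}$ changes the field and its flow arbitrarily little. Thus (2) also holds with smooth fields.

**Step 3. Every $\Pi\in\mathcal P(\mathscr F)$ is selected.** By (2), the open balls of radius $2^{-n-1}$ around the flows of fields in $\mathcal G_{1/n}$ cover $\mathscr F$. Finitely many of them cover all but $2^{-n-1}$ of the mass of $\Pi$. Since $D_m\le1$, there is a Borel map $g_n:\mathscr F\to\mathcal G_{1/n}$ with finitely many values such that

$$\int D_m\big(\Phi^{g_n(\sigma)},\sigma\big)\,\Pi(d\sigma)\le2^{-n}. \tag{3}$$

Let $\pi_n$ be the law of $g_n$ under $\Pi$. By (3), $\int F(\Phi^g)\,\pi_n(dg)\to\int F\,d\Pi$ for every $F\in C_b(L^0)$. Lemma 1 gives the required regularization. ∎

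We shall use the following randomization lemma [15, Lemma 3.22]. For every Borel family $(\mu_x)$ of probability measures on $\Omega$, there is a jointly Borel map $S$ such that $S(x,U)$ has law $\mu_x$ when $U$ is uniform on $[0,1]$.

**Corollary 1.** *Let $\dim H\ge3$, and let $(\mu_x)$ be a Borel family with $\mu_x(\mathrm{Sol}(x))=1$ for $m$-a.e. $x$. Then one regularization selects $\mu_x$ at $m$-a.e. $x$.*

*Proof.* By Fubini's theorem, $\sigma=S(\cdot,U)$ lies in $\mathscr F$ almost surely. Let $\Pi$ be its law. The bounds (3) are summable, so $\mathbb E\,D(\Phi^{g_n(\sigma)}(x),S(x,U))\to0$ for $m$-a.e. $x$. At such points, the law of $\Phi^g(x)$ under $\pi_n$ tends to $\mu_x$, and Lemma 1 applies. ∎

## 4. Selection at every initial condition

Removing the exceptional set in Corollary 1 requires a regularity condition. A family $(\mu_x)_{x\in X}$ is *of Baire class one* if, for each $F\in C_b(\Omega)$, the function $x\mapsto\langle\mu_x,F\rangle$ is a pointwise limit of continuous functions on $X$.

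**Theorem 2.** *Let $\dim H\ge3$, and let $X\subset H$ be $\sigma$-compact. A family $(\mu_x)_{x\in X}$ is selected at every point of $X$ by one regularization if and only if it is of Baire class one and $\mu_x(\mathrm{Sol}(x))=1$ for every $x\in X$.*

*In that case the regularization can be chosen so that, for all distinct $x_1,\dots,x_n\in X$,*

$$(\gamma_{x_1},\dots,\gamma_{x_n})_\#\mathrm{Leb}_\epsilon\rightharpoonup\mu_{x_1}\otimes\dots\otimes\mu_{x_n}. \tag{4}$$

*It can also be chosen smooth if $\dim H<\infty$, where $X=H$ is allowed.*

*Proof.* The functions $x\mapsto\frac1\epsilon\int_0^\epsilon F(\gamma_x(s))\,ds$ are continuous. Together with Theorem 1 for $m=\delta_x$, this proves necessity. We prove sufficiency in the form (4).

**Step 1. Test functions.** Choose a countable convergence-determining family of continuous functions $F_k:\Omega\to[0,1]$ that contains the constant $1$. Their tensor products determine convergence on $\Omega^n$ [16, Proposition 3.4.6]. Choose continuous $u^l_k:X\to[0,1]$ with $u_k^l(x)\to\langle\mu_x,F_k\rangle$ as $l\to\infty$.

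Write $X$ as an increasing union of compact sets $X_N$. Let $Y_N$ be the compact space of tuples $y=(k_1,\dots,k_n;x_1,\dots,x_n)$ with $n\le N$, $k_i\le N$, $x_i\in X_N$, and $|x_i-x_j|\ge1/N$ for $i\neq j$. Put

$$u(y)=\prod_i\langle\mu_{x_i},F_{k_i}\rangle,\qquad u^l(y)=\prod_iu^l_{k_i}(x_i),\qquad \Psi_\sigma(y)=\prod_iF_{k_i}(\sigma(x_i)).$$

We write $\Psi_g$ when $\sigma=\Phi^g$. The functions $u^l$ and $\Psi_g$ are continuous.

**Step 2. A separation argument.** We claim that the convex hulls of $\{\Psi_g:g\in\mathcal G_{1/N}\}$ and $\{u^l:l\ge N\}$ are at distance zero in $C(Y_N)$. Otherwise, the Hahn–Banach theorem gives a finite signed measure $\lambda$ on $Y_N$ and $c>0$ with $\int(\Psi_g-u^l)\,d\lambda\ge c$ for all such $g$ and $l$. By dominated convergence, the same inequality holds with $u$ in place of $u^l$.

Let $m$ be the normalized sum of the images of $|\lambda|$ under the coordinates $x_i$. By (2), every $\sigma\in\mathscr F$ is an $m$-a.e. limit of flows of fields in $\mathcal G_{1/N}$. Hence

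$$\int(\Psi_\sigma-u)\,d\lambda\ge c\qquad\text{for every }\sigma\in\mathscr F. \tag{5}$$

Partition $X_N$ into finitely many Borel cells $Q$ of diameter less than $1/N$. Take independent uniform variables $U_Q$, and set $\sigma(x)=S(x,U_Q)$ for $x\in Q$. Almost surely $\sigma\in\mathscr F$. The points of a tuple in $Y_N$ lie in different cells, so $\mathbb E\,\Psi_\sigma=u$ on $Y_N$. Taking expectations in (5) gives $0\ge c$, a contradiction.

**Step 3. Conclusion.** By the claim, there are a finitely supported probability $\pi_N$ on $\mathcal G_{1/N}$ and a convex combination $\bar u_N$ of the $u^l$, $l\ge N$, with

$$\sup_{Y_N}\Big|\int\Psi_g\,\pi_N(dg)-\bar u_N\Big|\le\frac1N .$$

Each tuple $y$ with distinct points lies in $Y_N$ for large $N$, and $\bar u_N(y)\to u(y)$. Lemma 1 now gives (4). In finite dimension, the whole argument can be run with smooth fields. ∎

**Corollary 2.** *In the classical setting with $d\ge3$, there is one smooth regularization that selects, at every $x\in\mathbb R^d$, a law whose support is all of $\mathrm{Sol}(x)$. It exhibits strong SpSt at every pair $(t,x)$ for which the inviscid state is not unique.*

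**Proof:** see Appendix A.3.

# Part II. Constraints on attainability: topology and energy

## 5. Dimensions one and two

We work in the classical setting. Let $\mathrm{Sol}^*(x)$ be the set of $\xi\in\mathrm{Sol}(x)$ that are $C^1$ limits of arcs on every interval $[0,T]$. Let $\mathscr S_{t,x}$ and $\mathscr S^*_{t,x}$ be the sets of values at time $t$ of the elements of $\mathrm{Sol}(x)$ and $\mathrm{Sol}^*(x)$.

**Theorem 3.** *In any dimension $d$, the set $\mathrm{Sol}^*(x)$ is compact. The laws selected at $x$ by regularizations are exactly the elements of $\mathcal P(\mathrm{Sol}^*(x))$, and so are the subsequential limiting laws. At time $t$, the attainable laws are exactly the elements of $\mathcal P(\mathscr S^*_{t,x})$. If $d\ne2$, then $\mathrm{Sol}^*(x)=\mathrm{Sol}(x)$.*

*Proof.* **Step 1. $\mathrm{Sol}^*(x)=\mathrm{Sol}(x)$ for $d\neq2$.** For $d\ge3$, this is Lemma 2.

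For $d=1$, every solution is monotone. Indeed, suppose that $\dot\xi(t_1)>0>\dot\xi(t_2)$ with $t_1<t_2$; the opposite case is symmetric. The values $\xi(t_1)$ and $\xi(t_2)$ differ, because $f_0$ has opposite signs there. If $\xi(t_1)<\xi(t_2)$, then $\dot\xi\ge0$ at the first visit to $\xi(t_2)$ after $t_1$. If $\xi(t_1)>\xi(t_2)$, then $\dot\xi\le0$ at the last visit to $\xi(t_1)$ before $t_2$. Both conclusions contradict the sign of $f_0$. Hence $\xi(t)\pm\delta t$ is an arc, for the appropriate sign and every $\delta>0$.

**Step 2. Identification of the limits.** The set

$$\Lambda=\bigcap_{\eta>0}\overline{\{\Phi^g(x):\ g\in\mathcal G_\eta\}}$$

is a compact subset of $\mathrm{Sol}(x)$, by the Arzelà–Ascoli theorem. Lemmas 2 and 3, applied with $\mathcal U_\eta$, give $\mathrm{Sol}^*(x)\subset\Lambda$.

The reverse inclusion needs proof only for $d=2$. If $g_n\to f_0$ uniformly and $\Phi^{g_n}(x)\to\xi$, the derivatives also converge locally uniformly. It therefore suffices to approximate each trajectory of a Lipschitz field by arcs. Such a trajectory is constant, an arc, or a simple closed orbit. A constant is the limit of $x+\delta te$ with $e\neq0$. A closed orbit is a $C^1$ limit of smooth simple closed curves $c$ with the same period. If $\nu$ is the unit normal to $c$, the spiral $c(t)+\delta t\,\nu(t)$ is an arc on $[0,T]$ for small $\delta>0$, by the tubular neighbourhood theorem.

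**Step 3. Laws.** Every limiting law is carried by $\Lambda$, by the Portmanteau theorem. Every law on $\Lambda$ is selected, by Step 3 of Section 3.2 with $m=\delta_x$ and $\Lambda$ in place of $\mathscr F$. The statement at time $t$ follows, since the laws of the trajectories are tight and every law on $\mathscr S^*_{t,x}$ lifts to the compact set $\mathrm{Sol}^*(x)$. ∎

**Remark 5.1.** Theorem 1 fails for $d=1$ when $m$ has two atoms. Take $f_0(x)=\min\{1,\sqrt{|x|}\}$. One solution starts at $-1$ and passes through $0$ without waiting, and another stays at $0$ forever. No regularization selects both, because scalar flows preserve order.

## 6. An explicit planar counterexample

### 6.1. The field and its solutions

Identify $\mathbb R^2$ with $\mathbb C$, and define

$$f_0(z)=\begin{cases}1,&\operatorname{Im}z\le0,\\ 1+iz,&|z-i|\le1,\\ z/\bar z,&\text{otherwise.}\end{cases} \tag{6}$$

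The formulas agree on the real axis and on the circle $|z-i|=1$, where $z-\bar z=iz\bar z$. One has $|f_0|\le1$, $|f_0(z)-1|\le|z|$, and $|Df_0(z)|\le2/|z|$ almost everywhere. So $f_0$ is locally Lipschitz away from the origin.

It is also $\frac12$-Hölder. Indeed, let $|z-z'|=\delta\le1$. If the segment $[z,z']$ avoids $B(0,\sqrt\delta)$, the gradient bound gives $|f_0(z)-f_0(z')|\le2\sqrt\delta$. Otherwise $|f_0(z)-f_0(z')|\le|z|+|z'|\le4\sqrt\delta$.

The curves

$$c_\kappa(s)=\frac{e^{i\kappa s}-1}{i\kappa}\quad(0<\kappa\le1),\qquad c_0(s)=s,$$

are solutions. They are the real axis and the circles of curvature $\kappa$ tangent to it at $0$, and they fill the closed region between the axis and the circle $|z-i|=1$. All other orbits are horizontal lines or circles centred at $i$, and they avoid the origin.

Since $f_0(0)=1$, no solution can wait at the origin. A solution starting at $-1$ thus reaches $0$ at time $1$. At each visit to $0$ it may choose any $\kappa\in[0,1]$. It then follows $c_\kappa$, and it returns after time $2\pi/\kappa$ if $\kappa>0$.

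### 6.2. Reachable states that cannot be selected

**Proposition 2.** *For the field (6) and any $t>1+2\pi$, the nonempty open set*

$$W=\Big\{c_\kappa(s):\ 0<\kappa<\frac{2\pi}{t-1},\ \ 0<s<t-1-2\pi\Big\}$$

*is contained in $\mathscr S_{t,-1}$ and is disjoint from $\mathscr S^*_{t,-1}$. For every regularization, the state at time $t$ starting from $-1$ has no accumulation point in $W$ as $\epsilon\to0$.*

*Proof.* For the parameters in question, $\kappa<1$ and $\kappa s<2\pi$. They are recovered continuously from $z=c_\kappa(s)$ by $\kappa=2\operatorname{Im}z/|z|^2$ and $\kappa s=2\arg z$, so $W$ is open. To reach $c_\kappa(s)$ at time $t$, first go round the circle of length $t-1-s>2\pi$, and then follow $c_\kappa$.

Now let $\xi$ be any solution starting at $-1$ with $\xi(t)=c_\kappa(s)\in W$. Its last visit to the origin before time $t$ occurs at $t-s>1$. At time $1$ it therefore leaves along a circle of curvature $\kappa_1>0$, with

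$$\frac{2\pi}{\kappa_1}\le t-s-1<\frac{2\pi}\kappa .$$

Thus $\kappa_1>\kappa$. At time $t-s$ it arrives along a circle of some curvature $\kappa'>0$.

On two disjoint time intervals around these visits, $\xi$ traces graphs over a neighbourhood of a small real interval $[-\delta,\delta]$. The first graph has curvature $0$ on the left and $\kappa_1$ on the right. The second has curvature $\kappa'$ on the left and $\kappa$ on the right. So the first lies strictly below the second at $-\delta$, and strictly above it at $\delta$.

Every curve sufficiently $C^1$-close to $\xi$ traces two graphs with the same strict inequalities. They meet, by the intermediate value theorem, so the curve is not an arc. Hence $\xi\notin\mathrm{Sol}^*(-1)$. The last assertion follows from Step 2 of the proof of Theorem 3. ∎

No limiting law charges $W$, whatever the ambient measure. This disproves [1, Theorem 1] for $d=2$. With Remark 5.1, it shows that the assumption $\dim H\ge3$ in Theorem 1 is sharp.

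## 7. Application to the Euler equations

### 7.1. Dissipative regularizations

Call a field $g$ *dissipative* if $\langle g(x),x\rangle\le0$ for all $x$. A regularization is dissipative if all its fields are. Let $\mathrm{Sol}^\downarrow(x)$ be the set of $\xi\in\mathrm{Sol}(x)$ for which $|\xi(t)|$ is nonincreasing.

**Theorem 4.** *Suppose that $\dim H=\infty$, that the embedding $H\subset E$ is compact, and that every $\mathcal G_\eta$ contains a dissipative field. Then Theorems 1 and 2 and Corollary 1 hold for dissipative regularizations, with $\mathrm{Sol}^\downarrow$ in place of $\mathrm{Sol}$.*

*Proof.* Dissipative fields form a convex set, and their trajectories have nonincreasing norm, which is a closed condition in $\Omega$. Only the analogue of (2) needs proof.

Take $\bar g\in\mathcal G_\eta$ dissipative, and let $\mathcal U=\mathcal U_\eta\cap\{(x,v):\langle v,x\rangle<0\}$. Compatible fields are then dissipative and lie in $\mathcal G_\eta$. The initial condition $0$ needs no treatment, because continuous dissipative fields vanish there and $\mathrm{Sol}^\downarrow(0)$ contains at most the zero path. By Proposition 1, it suffices to approximate each $\xi\in\mathrm{Sol}^\downarrow(x)$, $x\ne0$, by $\mathcal U$-curves starting at $x$.

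For $0<\delta<\min\{1,1/T\}$, put

$$y=(1-\delta t)\,\beta_n\xi,\qquad \mathcal E=(1-\delta t)\big[(1-\delta)\beta_n(|\xi|^2)+\delta|x|^2\big],\qquad q=\mathcal E-|y|^2 .$$

Bernstein polynomials preserve monotonicity, so $\mathcal E'<0$ on $[0,T]$. Jensen's inequality gives $|\beta_n\xi|^2\le\beta_n(|\xi|^2)\le|x|^2$. Hence

$$q(0)=0,\qquad q(t)\ge\delta^2(1-\delta T)|x|^2\,t .$$

As $n\to\infty$ and $\delta\to0$, we have $y\to\xi$ in $H$, $\dot y\to f_0(\xi)$ in $E$, and $q\to0$, all uniformly on $[0,T]$.

The polynomial $y$ spans a finite-dimensional space. Let $e$ be a unit vector orthogonal to it. For $\lambda>0$, set

$$b=y+\theta e,\qquad \theta=\sqrt{q+\lambda^2}-\lambda .$$

Then $b(0)=x$, $0\le\theta\le\sqrt q$, and

$$\frac d{dt}|b|^2=\mathcal E'-\frac{\lambda\,q'}{\sqrt{q+\lambda^2}} .$$

Near $t=0$ we have $q'>0$, and elsewhere $q$ is bounded below by a positive constant. So this derivative is negative on $[0,T]$ when $\lambda$ is small.

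First choose $n$ and $\delta$ so that, for all $\lambda$ and $e$, the curve $b$ is as close to $\xi$ as desired and $|\dot y-f_0(b)|_E<\eta/2$. Then choose $\lambda$. Finally, use compactness of the embedding to choose $e$ with $\sup|\dot\theta|\,|e|_E<\eta/2$. The resulting $b$ is a $\mathcal U$-curve. ∎

### 7.2. Eulerian spontaneous stochasticity

Let $H$ be the space of divergence-free $L^2$ fields on $\mathbb T^n$, $n\ge2$. Fix $k>k'>n/2+1$, and take $E=H^{-k}$ and $w(u)=1+|u|^3$. With $\mathbb P$ the Leray projection, set

$$\mathcal B(u,v)=-\mathbb P\sum_j\partial_j(u_jv),\qquad f_0(u)=\mathcal B(u,u).$$

The Sobolev embedding gives $\|\mathcal B(u,v)\|_{H^{-k'}}\le C|u||v|$. The set $\mathrm{Sol}(u_0)$ consists of the weak Euler solutions in $C([0,\infty);L^2)$ with datum $u_0$.

**Corollary 3.** *Theorems 1, 2 and 4 apply to the incompressible Euler equations. In particular, the laws selected at $u_0$ by dissipative regularizations are exactly the probability measures on weak solutions in $C([0,\infty);L^2)$ with datum $u_0$ and nonincreasing energy.*

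*Proof.* We only need a dissipative field in each $\mathcal G_\eta$. Let $P_N$ be the projection onto frequencies at most $N$, and let $Q_N=1-P_N$. Define

$$g_N(u)=P_N\mathcal B(u,u)+Q_N\mathcal B(u,P_Nu)=f_0(u)-Q_N\mathcal B(u,Q_Nu).$$

The first expression shows that $g_N$ is a continuous quadratic map $H\to H$. The second gives $|g_N(u)-f_0(u)|_E\le CN^{k'-k}|u|^2$. With $v=P_Nu$,

$$\langle g_N(u),u\rangle=\int(u\cdot\nabla v)\cdot u-\int(u\cdot\nabla v)\cdot(u-v)=\int(u\cdot\nabla v)\cdot v=0 .$$

Multiply $g_N$ by a Lipschitz cutoff with values in $[0,1]$, equal to $1$ for $|u|\le N$ and to $0$ for $|u|\ge2N$. The result is bounded, Lipschitz and dissipative, and it lies in $\mathcal G_\eta$ with $\eta=C(N^{k'-k}+N^{-1})$. ∎

Energy conditions are known not to restore uniqueness for the Euler equations [19]. Corollary 3 shows that approximation by autonomous, well-posed, dissipative models does not reduce this class of solutions, or the statistics on it, any further.

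## 8. Perspectives

From dimension three on, autonomy of the regularization places no restriction on the limiting law of the flow map. In the plane it excludes self-crossing solutions. We have characterized the planar case for one initial condition only, and the characterization for several initial conditions remains to be found.

The regularizations built here depend on the target law, and we do not control their derivatives. They are in general not divergence-free in state space, and Corollary 3 makes no claim about the Navier–Stokes regularization. A natural next question is whether, for a Hölder field, the same laws are attained by regularizations that stay bounded in the same Hölder space.

## Appendix

### A.1. Time sharing: Lemma 1

Divide $I_n=(\frac1{n+1},\frac1n]$ into subintervals whose lengths are proportional to the weights of $\pi_n$. On each subinterval, let $f(\cdot,s)$ be the corresponding atom. Replace every jump by a smooth convex interpolation, using at most a fraction $1/n$ of each $I_n$, and extend $f$ constantly for $s>1$. By convexity, $f(\cdot,s)\in\mathcal G_{1/n}$ for $s\le1/(n+1)$.

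The mean of $\Psi(f(\cdot,s))$ over $I_n$ differs from $\int\Psi\,d\pi_n$ by at most $2\sup|\Psi|/n$, so it tends to $L$. For $\epsilon\in I_n$, the mean over $(0,\epsilon]$ is a convex combination of the means over the $I_k$, $k>n$, and of a bounded term with weight at most $1/(n+1)$. It also tends to $L$. ∎

### A.2. Arcs, fields and packings: Lemmas 2–4

*Proof of Lemma 2.* Put $\Delta_b(t,t')=\int_0^1\dot b(t'+u(t-t'))\,du$. A curve $b$ is an arc exactly when $\Delta_b$ has no zero on $[0,T]^2$, and this condition is open in $C^1$. Every $C^1$ curve is a $C^1$ limit of polynomials with the same initial point.

Suppose that $\dim H\ge3$ and that $b$ is a polynomial. It lies in a subspace $V$ with $3\le\dim V<\infty$, and the range of $\Delta_b$ is Lebesgue-null in $V$. Since $\Delta_{b+tz}=\Delta_b+z$, the curve $b(t)+tz$ is an arc for almost every $z\in V$.

Finally, let $b$ be a smooth arc and $l(t)=b(0)+t\dot b(0)$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The curves $l+\chi(t/\lambda)(b-l)$ are affine near $0$ and tend to $b$ in $C^1$ as $\lambda\to0$. ∎

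*Proof of Lemma 3.* Let $\Gamma$ be the union of the arcs, and define $V(c_j(t))=\dot c_j(t)$. This field is Lipschitz on $\Gamma$, because the arcs are smooth and disjoint and $|c_j(t)-c_j(t')|\ge|t-t'|\min|\Delta_{c_j}|$. It is constant near each $c_j(0)$ in $\Gamma$, so it stays Lipschitz when extended by that constant to a small ball. Kirszbraun's theorem extends it to a Lipschitz map $H\to H$.

Since $\Gamma$ is compact and $\mathcal U$ is open, there is $\rho>0$ such that $V(x)\in\mathcal U(x)$ whenever $\operatorname{dist}(x,\Gamma)<2\rho$. Take $G=\chi V+(1-\chi)\bar g$, where the Lipschitz cutoff $\chi:H\to[0,1]$ equals $1$ within distance $\rho$ of $\Gamma$ and $0$ at distance $2\rho$ or more. ∎

*Proof of Lemma 4.* Choose $L$ with $C\subset(-L/2,L/2)^d$, and put $\alpha=\operatorname{vol}(C)/L^d>0$. Let $z$ be uniform on $[0,\lambda L)^d$. The sets $z+\lambda Lk+\lambda C$, $k\in\mathbb Z^d$, are disjoint. A given point lies in one of them with probability $\alpha$, and on one of their boundaries with probability $0$.

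Take a compact set $K\subset O$ with $m(K)\ge m(O)/2$. For small $\lambda\le\delta$, the finitely many copies that meet $K$ lie in $O$. By Fubini's theorem, for some $z$ they have $m$-null boundaries and cover mass at least $\alpha\,m(O)/2$. Repeat the construction in the open remainder. The uncovered mass decreases geometrically. ∎

### A.3. A regularization with full support: Corollary 2

Each $\mathrm{Sol}(x)$ is nonempty and compact. For closed $C\subset\Omega$, the set $Q(C)=\{x:\mathrm{Sol}(x)\cap C\ne\emptyset\}$ is closed, by the Arzelà–Ascoli theorem.

Let $(V_k)_{k\ge1}$ enumerate the closed balls of $\Omega$ with rational radii and centres in a countable dense set. Put $\mathrm{Sol}_k(x)=\mathrm{Sol}(x)\cap V_k$ for $x\in Q(V_k)$, and $\mathrm{Sol}_k(x)=\mathrm{Sol}(x)$ otherwise. For closed $C$,

$$\{x:\ \mathrm{Sol}_k(x)\cap C\neq\emptyset\}=Q(V_k\cap C)\cup\big(Q(C)\setminus Q(V_k)\big)$$

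is an $F_\sigma$ set. The same is then true for open $C$.

We use the Kuratowski–Ryll-Nardzewski theorem [17] for the algebra of sets that are both $F_\sigma$ and $G_\delta$. It states that a map with nonempty closed values in a Polish space and with this property has a selection under which open sets have $F_\sigma$ preimages. Let $\sigma_k$ be such a selection of $\mathrm{Sol}_k$.

A real function under which open sets have $F_\sigma$ preimages is a pointwise limit of continuous functions [18, Theorem 24.10]. This applies to $F\circ\sigma_k$ for every $F\in C_b(\Omega)$. Since Baire class one is closed under uniform limits, the family

$$\mu_x=\sum_{k\ge1}2^{-k}\delta_{\sigma_k(x)}$$

is of Baire class one. The paths $\sigma_k(x)$ are dense in $\mathrm{Sol}(x)$, so $\operatorname{supp}\mu_x=\mathrm{Sol}(x)$. Theorem 2 with $X=\mathbb R^d$ gives the regularization. At time $t$, the selected law has support $\mathscr S_{t,x}$, so it is non-Dirac whenever that set has more than one point. ∎
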